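\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Leading coefficients and $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification: 05E30.}
\begin{abstract}
We give a short proof of the Kurihara--Nozaki characterization of
$Q$-polynomial association schemes. It rests on the fact that positive
leading coefficients cannot cancel in a sum of polynomials.
\end{abstract}

\textbf{Key words}: $Q$-polynomial association scheme, leading coefficient,
Lagrange interpolation.

\section{Introduction}

Let $\mathfrak{X}=(X,\{R_i\}_{i=0}^d)$ be a {\it symmetric association scheme}
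of class $d$. Thus $R_0,\ldots,R_d$ are nonempty symmetric relations which
partition $X\times X$ for a finite set $X$, the relation $R_0$ is the
diagonal, and the real span $\mathfrak{A}$ of their {\it adjacency matrices}
$A_0=I,A_1,\ldots,A_d$ is closed under matrix multiplication.
The {\it Bose--Mesner algebra} $\mathfrak{A}$ also has a basis of
{\it primitive idempotents} $E_0,\ldots,E_d$, where $E_iE_j=\delta_{ij}E_i$,
$\sum_jE_j=I$, and $|X|E_0$ is the all-ones matrix $J$
\cite[Section II.3]{Bannai-Ito}. The entries of the two {\it eigenmatrices}
are the real numbers defined by
\begin{equation}\label{eq:basic}
A_i=\sum_{j=0}^d p_i(j)E_j,\qquad
E_j=\frac{1}{|X|}\sum_{i=0}^d q_j(i)A_i .
\end{equation}
In particular $p_0(j)=q_0(j)=1$ for every $j$.

Put $\theta_i^\ast=q_1(i)$. The scheme is {\it $Q$-polynomial with respect to
$E_1$} if its primitive idempotents have an ordering $E_{i_0},\ldots,E_{i_d}$,
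with $i_0=0$ and $i_1=1$, such that for each $h$ some polynomial of degree $h$
takes the value $q_{i_h}(i)$ at $\theta_i^\ast$ for all $i$.

Assume that $\theta_0^\ast,\ldots,\theta_d^\ast$ are distinct, and let
$f_j\in\mathbb{R}[t]$ be the unique polynomial of degree at most $d$ with
\[
f_j(\theta_i^\ast)=q_j(i)/|X| \qquad (0\le i\le d).
\]
Each $f_j$ is nonzero, and $f_0=1/|X|$, $f_1=t/|X|$. By uniqueness, an ordering
is $Q$-polynomial exactly when $\deg f_{i_h}=h$ for all $h$. So $\mathfrak{X}$
is $Q$-polynomial with respect to $E_1$ exactly when each of $0,1,\ldots,d$ is
the degree of one of $f_0,\ldots,f_d$.

The purpose of this note is to give a short proof of the next theorem.
The equivalence of (1) and (2), together with the last assertion, is due to
Kurihara and Nozaki \cite[Theorem 1.1]{KN}. Condition (3) is the
intermediate step of our proof.

\begin{theorem}\label{main}
For a symmetric association scheme $\mathfrak{X}$ of class $d\ge2$ in which
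$\theta_0^\ast,\ldots,\theta_d^\ast$ are distinct, these three conditions are
equivalent.
\begin{enumerate}
\item $\mathfrak{X}$ is $Q$-polynomial with respect to $E_1$.
\item For some $l\in\{2,\ldots,d\}$ we have
\begin{equation}\label{eq:K}
K_i:=\prod_{\substack{j=1\\ j\ne i}}^d
\frac{\theta_0^\ast-\theta_j^\ast}{\theta_i^\ast-\theta_j^\ast}=-p_i(l)
\qquad (1\le i\le d).
\end{equation}
\item The leading coefficients of $f_0,\ldots,f_d$ are all positive.
\end{enumerate}
Any $l$ as in $(2)$ is the last index $i_d$ of the $Q$-polynomial ordering.
\end{theorem}

\begin{remark}
The numbers $K_i$ generalize the ratio which Larman, Rogers and Seidel
\cite{LRS} attached to a two-distance set, and the formula \eqref{eq:K} for
$d=2$ goes back to Bannai and Bannai \cite{Bannai-Bannai}.

The substantial implication is $(2)\Rightarrow(1)$. The proof in \cite{KN}
sorts the idempotents into layers, according to the first Hadamard power of
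$E_1$ in which they occur. It shows with the Krein parameters that an empty
layer is followed by an empty layer, and then recovers the polynomials from
the layers. This is the key lemma \cite[Lemma 2.2]{KN}, which is restated in
\cite{Nozaki} in terms of Godsil's Schur-diameter \cite{Godsil}; the same
method is used for $P$-polynomial schemes in \cite{KN2}.
Nomura and Terwilliger \cite{NT} obtain the result from a general theorem on
nonnegative matrices. They show that the graph of the matrix $(q_{1j}^k)$ of
Krein parameters has two vertices at distance $d$, deduce by symmetrizability
that it is a path, and apply the tridiagonal criterion for the $Q$-polynomial
property.

Two ingredients are common to those proofs and ours. One is the interpolation
step (Lemma~\ref{lem}), which is in substance taken from \cite{KN} and has a
matrix form in \cite{NT}. The other is positivity, used here in the form
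\eqref{eq:pos} of the Krein condition. Both are proved below. What differs is
the passage through (3), which replaces the layers, the graph and the
tridiagonal criterion by one sign computation. That (1) implies (3) is
familiar from the three-term recurrence; we are not aware of an earlier
statement or use of the converse.
\end{remark}

The last section applies the same argument to $P$-polynomial schemes.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $f\in\mathbb{R}[t]$, apply $f$ to each entry of $|X|E_1$, and let
$\lambda_j(f)$ be the eigenvalue of the resulting matrix $f[|X|E_1]$ on $E_j$.
By \eqref{eq:basic},
\[
f[|X|E_1]=\sum_{i=0}^d f(\theta_i^\ast)A_i=\sum_{j=0}^d\lambda_j(f)E_j,
\qquad
\lambda_j(f)=\sum_{i=0}^d f(\theta_i^\ast)p_i(j).
\]
We have $f_j[|X|E_1]=E_j$, and a polynomial of degree at most $d$ is determined
by its values at $\theta_0^\ast,\ldots,\theta_d^\ast$. Hence
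\begin{equation}\label{eq:dual}
\lambda_k(f_j)=\delta_{jk},\qquad
f=\sum_{j=0}^d\lambda_j(f)f_j\quad\text{if }\deg f\le d.
\end{equation}
The matrices $E_j$ are symmetric idempotents, so they are positive
semidefinite. An entrywise product of positive semidefinite matrices is
positive semidefinite, being a principal submatrix of their Kronecker product
(Schur's theorem). Applying this to $J$ or $E_j$ and $h$ copies of $|X|E_1$
gives
\begin{equation}\label{eq:pos}
\lambda_k(t^h)\ge0,\qquad \lambda_k(t^hf_j)\ge0
\qquad(h\ge0,\ 0\le j,k\le d).
\end{equation}

\begin{lemma}\label{lem}
An index $l$ satisfies \eqref{eq:K} if and only if $\lambda_l$ vanishes on all
polynomials of degree less than $d$.
\end{lemma}

\begin{proof}
If $\deg f<d$, then Lagrange interpolation at
$\theta_1^\ast,\ldots,\theta_d^\ast$ gives
$f(\theta_0^\ast)=\sum_{i=1}^dK_if(\theta_i^\ast)$. Since $p_0(l)=1$,
\[
\lambda_l(f)=\sum_{i=1}^d\bigl(K_i+p_i(l)\bigr)f(\theta_i^\ast),
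\]
and the $d$ values $f(\theta_i^\ast)$ in this sum can be prescribed
arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$:
Take $l=i_d$, which is at least $2$ because $d\ge2$. The $f_j$ with $j\ne l$
have degrees $0,\ldots,d-1$, so they span the polynomials of degree less than
$d$. By \eqref{eq:dual}, $\lambda_l$ vanishes on them, and Lemma~\ref{lem}
applies.

$(2)\Rightarrow(3)$:
Put $c=\lambda_l(t^d)\ge0$. By Lemma~\ref{lem}, if $\deg f\le d$ then
$\lambda_l(f)$ is $c$ times the coefficient of $t^d$ in $f$. As
$\lambda_l(f_l)=1$, we get $c>0$ and $\deg f_l=d$. The leading coefficient
$a_j\ne0$ of $f_j$ is now positive, since by \eqref{eq:pos}
\[
c\,a_j=\lambda_l\bigl(t^{\,d-\deg f_j}f_j\bigr)\ge0 .
\]

$(3)\Rightarrow(1)$:
Let $0\le h\le d$. By \eqref{eq:dual} and \eqref{eq:pos}, $t^h$ is a linear
combination of $f_0,\ldots,f_d$ with nonnegative coefficients. Positive leading
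coefficients cannot cancel, so $h$ is the largest degree of an $f_j$ occurring
in this combination. Thus each of $0,\ldots,d$ is the degree of some $f_j$,
which is (1).

Finally, we saw that any $l$ as in (2) has $\deg f_l=d$, that is, $l=i_d$.
\end{proof}

\section{The $P$-polynomial property}

Put $\theta_i=p_1(i)$ and assume that $\theta_0,\ldots,\theta_d$ are distinct.
Let $g_j$ be the unique polynomial of degree at most $d$ with
$g_j(\theta_i)=p_j(i)$ for all $i$, so that $g_j(A_1)=A_j$, $g_0=1$ and
$g_1=t$. The scheme is {\it $P$-polynomial with respect to $A_1$} if these
polynomials can be ordered so that $\deg g_{i_h}=h$ for all $h$. Our argument
also proves the dual criterion of \cite{KN2,NT}, again with a third condition.

\begin{theorem}
For a symmetric association scheme $\mathfrak{X}$ of class $d\ge2$ in which
$\theta_0,\ldots,\theta_d$ are distinct, these three conditions are equivalent.
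\begin{enumerate}
\item $\mathfrak{X}$ is $P$-polynomial with respect to $A_1$.
\item For some $l\in\{2,\ldots,d\}$ we have
\[
\prod_{\substack{j=1\\ j\ne i}}^d
\frac{\theta_0-\theta_j}{\theta_i-\theta_j}=-q_i(l)\qquad(1\le i\le d).
\]
\item The leading coefficients of $g_0,\ldots,g_d$ are all positive.
\end{enumerate}
Any $l$ as in $(2)$ is the last index $i_d$ of the $P$-polynomial ordering.
\end{theorem}

\begin{proof}
Define $\mu_j(f)$ by $f(A_1)=\sum_j\mu_j(f)A_j$. By \eqref{eq:basic},
$|X|\mu_j(f)=\sum_if(\theta_i)q_i(j)$. Replace $\lambda_j$, $f_j$,
$\theta_i^\ast$, $p_i(l)$ in Section~\ref{sec:proof} by $\mu_j$, $g_j$,
$\theta_i$, $q_i(l)$. Then \eqref{eq:dual} holds because $g_j(A_1)=A_j$, and
\eqref{eq:pos} holds because $A_1^hA_j$ has nonnegative entries.
Since $q_0(l)=1$, the proof of Lemma~\ref{lem} applies to $|X|\mu_l$.
The proof of Theorem~\ref{main} uses only these three facts.
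\end{proof}

\end{document}
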